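\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\CMF}{\mathrm{CMF}}
\newcommand{\RT}{\mathrm{RT}}

\title{Counting tropical order types up to an exponential factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute, up to a linear term, the entropy of the sign pattern of a
random tropical matrix with bounded integer entries. We deduce that the
number of tropical order types of $n$ points in dimension $d$ is
$(\Theta(n/d))^{d^2n}$, with absolute constants, when $n$ is large with
respect to $d$. The same holds for coherent matching fields and for
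regular triangulations of a product of two simplices. This removes the
factor $(\log n)^{d^2n}$ between the bounds of \cite{ACGG}.
\end{abstract}

\section{Introduction}

The order type of a sequence of $n$ points in $\mathbb{R}^d$ records the
orientations of the simplices that they span. Goodman and Pollack
\cite{GP} and Alon \cite{Al} proved that, for fixed $d$, there are
$n^{d^2n}2^{\pm O(n)}$ order types. Similar counting problems arise in
tropical geometry. Sturmfels and Zelevinsky \cite{SZ} introduced coherent
matching fields to describe the leading terms of maximal minors. Develin
and Sturmfels \cite{DS} identified the types of generic tropical point
configurations with the regular triangulations of a product of two
simplices, and Santos \cite{San} asked for the number of these
triangulations.

Let us fix the objects to be counted. Our matrices have $r=d+1$ columns,
labeled $0,\ldots,d$, where $d\geq1$. A \emph{row} is a pair
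$\rho=(x,\sigma)$ with $x\in\mathbb{R}^r$ and $\sigma\in\{\pm1\}^r$.
Given a sequence of $r$ rows $(x^i,\sigma^i)$, a bijection $\pi$ from the
rows to the columns has \emph{weight} and \emph{sign}
\[
\sum_i x^i_{\pi(i)}\qquad\text{and}\qquad
\operatorname{sgn}(\pi)\prod_i\sigma^i_{\pi(i)}.
\]
The largest weight is the \emph{tropical determinant}, and a bijection
that attains it is \emph{optimal}. The \emph{orientation} of the rows is
the sign of the optimal bijection if there is only one, and zero
otherwise. A nonzero orientation is the sign of the ordinary determinant
of $(\sigma^i_cT^{x^i_c})$ for large $T$.

For a matrix $W$ with $n$ rows, the \emph{sign pattern} $\chi(W)$ is the
list of the orientations of its subsequences of $r$ rows. We say that $W$
is \emph{generic} if no square submatrix has two bijections of equal
weight. Generic matrices give rise to three numbers.
\begin{itemize}
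\item $\OT(n,d)$ counts the \emph{tropical order types}. These are the
order types, for large $T$, of the sequences of points
$(\sigma^i_1T^{x^i_1},\ldots,\sigma^i_dT^{x^i_d})$ with generic exponents.
Equivalently, they are the sign patterns of the generic matrices with
$x^i_0=0$ and $\sigma^i_0=1$ for all $i$.
\item $\CMF(n,d)$ counts the \emph{coherent matching fields}, that is,
the lists of the optimal bijections of all sets of $r$ rows.
\item $\RT(n,d)$ counts the \emph{regular triangulations} of
$\Delta^{n-1}\times\Delta^d$. They are obtained by lifting the vertex
$(i,c)$ to height $x^i_c$ and projecting the upper faces.
\end{itemize}

The best known estimates are due to Allamigeon, Chen, Gaubert and Goaoc,
who used them to compare linear programs with mean payoff games. By
\cite[Theorems 1.1 and 1.3, Corollary 1.2]{ACGG}, for fixed $d$ each of
the three numbers lies between
\begin{equation}\label{known}
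2^{-O(n)}(\log n)^{-d^2n}\,n^{d^2n}
\qquad\text{and}\qquad
2^{dn+O(\log n)}(d!)^{-(d+1)n}\,n^{d^2n}.
\end{equation}
This answers the question of Santos at first order. However, the two
bounds differ by a superexponential factor. In particular, they leave
open whether tropical order types are a superexponentially small fraction
of the real ones.

We show that they are not. Theorem \ref{main} gives an absolute constant
$K$ such that, for every $d$ and all large $n$, the three numbers lie
between
\[
\Bigl(\frac{n}{Kd}\Bigr)^{d^2n}\qquad\text{and}\qquad
\Bigl(\frac{Kn}{d}\Bigr)^{d^2n}.
\]
We also count the sign patterns of the matrices with entries in
$[M]=\{1,\ldots,M\}$. For fixed $d$ and every $M$, there are
$(\Theta(\min\{M,n^d\}))^{dn}$ of them. The analogous question for real
order types on a grid was studied by Scheucher \cite{Sch}.

The lower bound of \cite{GP} is obtained by inserting the points one at a
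time. As observed in \cite{ACGG}, this is hard to control tropically,
because the number of cells available to a new point depends on the
position of the old ones. Following \cite{Sau,Sch}, the authors of
\cite{ACGG} therefore build a special initial configuration and then
insert the other points in one batch.

We return to insertion one point at a time, but we choose the points at
random and estimate an entropy instead of a number of cells. The
hyperplanes that we use are those whose linkage tree, in the sense of
\cite{SZ}, is a path. Such a hyperplane has a wall whose position depends
on all of the $d$ points that span it. Hence $m$ points give of the order
of $m^d$ walls in each direction, and these locate a new point with
precision $m^{-d}$. A related question, on the number of bits of a random
planar point set that determine its real order type, is treated in
\cite{DDGG}.

Section 2 describes these hyperplanes (\ref{path}), estimates the
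probability that one of them separates two given rows (\ref{separation})
and derives the entropy bound (\ref{entropy}). Section 3 contains the two
counting theorems (\ref{main} and \ref{bounded}). In Section 4 we say
what remains undetermined.

\section{Separation by Tropical Hyperplanes}

Logarithms are natural. We write $K$ for an absolute constant and $C_d$
for a constant that depends only on $d$. Both may increase from one
occurrence to the next.

By the tropical Cramer's rule \cite{RGST}, the stable hyperplane through
$d$ points has as coefficients the maximal tropical minors of their
matrix. We need the following special case.

\begin{defn}
Let $a\neq b$ be columns and let $s\in\mathbb{R}^r$. A sequence
$y^1,\ldots,y^d\in\mathbb{R}^r$ is a \emph{path from $a$ to $b$ with apex
$s$} if there is an ordering $a=c_0,c_1,\ldots,c_d=b$ of the columns such
that each $y^k-s$ attains its maximum exactly in the columns $c_{k-1}$
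and $c_k$.
\end{defn}

\begin{lem}\label{path}
Let $y^1,\ldots,y^d$ be a path from $a$ to $b$ with apex $s$.
\begin{enumerate}
\item The set $\{y^1,\ldots,y^d\}$ determines $s$ up to an additive
constant. Together with $a$, it determines the ordering of the columns
and the order of the $y^k$.
\item Suppose that $z-s$ attains its maximum only in the column $c_j$.
Then $(y^1,\ldots,y^d,z)$ has a unique optimal bijection $\pi_j$. It
sends $z$ to $c_j$, and it sends $y^k$ to $c_{k-1}$ if $k\leq j$ and to
$c_k$ if $k>j$.
\end{enumerate}
\end{lem}
\begin{proof}
Subtracting $s$ from all rows does not change which bijections are
optimal. After deleting the column $c_j$, there is exactly one bijection
that sends every $y^k$ to a column where $y^k-s$ is maximal, namely the
one in the statement. This proves item 2. It also shows that the tropical
minor omitting the column $c$ equals
\[
\sum_k\max(y^k-s)+\sum_{c'}s_{c'}-s_c .
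\]
So the minors determine $s$ up to a constant. Each $y^k$ then determines
its pair $\{c_{k-1},c_k\}$, and these pairs are the edges of a path
starting at $a$.
\end{proof}

\begin{ex}
For $d=2$, the vectors $y^1=(0,3,0)$ and $y^2=(-1,3,1)$ form a path from
$0$ to $2$ with apex $(0,3,1)$. Their minors are $(4,1,3)$. The optimal
bijection is $\pi_0$ for $z=(0,0,0)$, and $\pi_2$ for $z=(0,1,2)$. These
bijections differ by a cycle of length three. If all signs are positive
except that of the entry $y^1_0$, the two points therefore have opposite
orientations with respect to $y^1,y^2$.
\end{ex}

From now on, a \emph{random row} is a uniform element of
$[M]^r\times\{\pm1\}^r$, and $R_1,R_2,\ldots$ are independent random
rows.

\begin{defn}
Two rows $\rho,\rho'$ are \emph{separated} by $R_1,\ldots,R_m$ if there
are $d$ of the latter rows that have one orientation when followed by
$\rho$ and a different one when followed by $\rho'$.
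\end{defn}

A row close to the boundary of the cube is harder to separate from its
neighbors. To keep track of this, for $x\in[M]^r$ we put
\[
D=\min_c\min\{x_c-1,\,M-x_c\},\qquad
h=\Bigl\lfloor\tfrac14\min\{D,M/d\}\Bigr\rfloor,\qquad
\theta=\frac hM,
\]
\[
w_{ab}=\frac{(d\theta)^2}{30}\cdot\frac{x_ax_b}{M^2}.
\]
Since $x_a,x_b\geq h$, we have $\theta^4/30\leq w_{ab}\leq1$.

We use Suen's inequality in the form given by Janson
\cite[Theorem 3]{Ja}. Let $(I_J)$ be a finite family of indicator
variables indexed by the vertices of a graph. Assume that any two
disjoint subfamilies with no edge between them are independent. Put
$\mu=\sum_J\E I_J$, let $\Delta$ be the sum of $\E(I_JI_{J'})$ over the
edges, and let $\delta=\max_J\sum_{J'\sim J}\E I_{J'}$. Then
\begin{equation}\label{suen}
\Pr\Bigl(\sum_JI_J=0\Bigr)\leq
\exp\Bigl(-\min\Bigl\{\frac{\mu^2}{8\Delta},\frac{\mu}{6\delta},
\frac\mu2\Bigr\}\Bigr).
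\end{equation}

\begin{lem}\label{separation}
Let $\rho=(x,\sigma)$ and $\rho'=(x',\sigma')$ be rows with entries in
$[M]$, and let $h,\theta,w_{ab}$ be computed from $x$. Put $u=x'-x$.
Suppose that the columns $a,b$ and the integer $L$ satisfy
\[
1\leq L\leq h,\qquad L<u_b-u_a,\qquad u_c\leq u_b+h\ \text{ for all }c.
\]
Then, for $m\geq d$, the probability that $R_1,\ldots,R_m$ do not
separate $\rho$ and $\rho'$ is at most
\[
\exp\Bigl(-\frac{L}{2M}\Bigl(\frac{w_{ab}\,m}{d}\Bigr)^d\Bigr)
+\exp\Bigl(-\frac{\theta^{4d}m}{C_d}\Bigr).
\]
\end{lem}
\begin{proof}
Call a sequence of $d$ rows \emph{good} if it satisfies two conditions.
First, its entries form a path $y^1,\ldots,y^d$ from $a$ to $b$ with an
integer apex $s$ such that
\[
s_a=x_a,\qquad s_b=x_b+t\ \ (1\leq t\leq L),\qquad
M-2h<s_c\leq M-h\ \ (c\neq a,b).
\]
Second, the sign of $\pi_0$ with last row $\rho$ is opposite to the sign
of $\pi_d$ with last row $\rho'$.

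A good sequence separates $\rho$ and $\rho'$. Indeed, $x-s$ has the value
$0$ in column $a$ and $-t$ in column $b$. Its other values are less than
$-2h$, because $x_c\leq M-4h$. So its only maximum is in column $a$. The
vector $x'-s$ has the value $u_b-t$ in column $b$. This is larger than
its value $u_a$ in column $a$, and its other values are less than
$u_c-2h\leq u_b-h\leq u_b-t$. So its only maximum is in column $b$, and
Lemma \ref{path} applies.

Next we bound from below the probability $P$ that $d$ random rows are
good. There are $(d-1)!$ orderings of the columns and $Lh^{d-1}$ choices
of $s$. For each $k$, choose $\lambda_k\in[h]$ and put
$y^k_c=s_c+\lambda_k$ for $c\in\{c_{k-1},c_k\}$. These numbers belong to
$[M]$. In the other $d-1$ columns choose any $y^k_c\in[s_c]$. Since
$2h/M\leq1/(2d)$, the fraction of the $M^{d-1}$ possibilities that is
allowed here is at least
\[
\frac{x_ax_b}{M^2}\Bigl(1-\frac{2h}M\Bigr)^{d-1}\geq\frac{x_ax_b}{2M^2}.
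\]
Every choice gives a path, and different choices give different paths by
Lemma \ref{path}. The entry $y^1_a$ occurs in $\pi_d$ and not in $\pi_0$,
so the condition on the signs holds with probability $1/2$. Therefore
\[
P\geq\frac{(d-1)!}{2}\cdot\frac LM\cdot\theta^{2d-1}
\Bigl(\frac{x_ax_b}{2M^2}\Bigr)^d .
\]

For each sequence $J$ of $d$ distinct indices in $[m]$, let $I_J$
indicate that the corresponding rows are good. Join two sequences if they
share an index. There are at least $(m/e)^d$ sequences, and
$(d-1)!/2\geq(d/(2e))^d$. As $4e^2<30$, we obtain
\begin{equation}\label{mean}
\mu\geq\frac LM\Bigl(\frac{w_{ab}\,m}{d}\Bigr)^d .
\end{equation}
At most a fraction $d^2/m$ of the sequences meet a given one, so
$\mu/\delta\geq m/d^2$.

Finally we estimate $\Delta$. Two different orderings of the same set of
rows cannot both be good, by Lemma \ref{path}. For a given $J$ there are
at most $C_dm^{d-1}$ other neighbors $J'$, and each of them contains a
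row that is not in $J$. If $J'$ is good, then for some ordering of the
columns its entries satisfy
\[
\sum_{k=1}^d\bigl(y^k_{c_k}-y^k_{c_{k-1}}\bigr)-(x_b-x_a)=t\in[L].
\]
Every row of $J'$ occurs in this sum. Hence, given the rows of $J$, this
event has probability at most $(d-1)!\,L/M$. It follows that
$\Delta\leq C_d\,\mu\,m^{d-1}L/M$, and (\ref{mean}) gives
$\mu^2/\Delta\geq\theta^{4d}m/C_d$. Now apply (\ref{suen}).
\end{proof}

Given $R_1,\ldots,R_m$, let $p_m(\rho)$ be the fraction of all rows in
$[M]^r\times\{\pm1\}^r$ that are not separated from $\rho$. This is the
size of the cell in which $\rho$ is inserted. We write
\[
Q_m=\min\{M,(m/d)^d\}.
\]

\begin{prop}\label{onestep}
There is $m_0=m_0(d)$ such that, for all $m\geq m_0$ and all $M\geq1$,
\[
\E\bigl[-\log p_m(R_{m+1})\bigr]\geq d\log Q_m-Kd^2 .
\]
\end{prop}
\begin{proof}
The left side is nonnegative, so we may assume $M\geq4d$. Call $x$
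\emph{inner} if $\theta\geq m^{-1/(10d)}$. In that case $h\geq1$ and
$\theta^{5d}m\geq\sqrt m$. Fix $\rho=(x,\sigma)$ with $x$ inner. We bound
the probability that a row $\rho'=(x+u,\sigma')$ is not separated from
$\rho$.

Suppose first that $\max u-\min u>h$. Take columns $a$ and $b$ where $u$
is minimal and maximal, and take $L=h$. By Lemma \ref{separation}, the
probability is at most $2e^{-\sqrt m/C_d}$.

Suppose now that $\max u-\min u\leq h$. For $1\leq c\leq d$, put
\[
g_c=u_c-u_0,\qquad L_c=\max\{|g_c|-1,0\},\qquad
\nu_c=\frac1M\Bigl(\frac{w_{0c}\,m}{d}\Bigr)^d.
\]
If $L_c\geq1$, the lemma applies to $(a,b)=(0,c)$ or $(c,0)$, with
$L=L_c$. Choosing $c$ so that $L_c\nu_c$ is largest, we bound the
probability by
\[
\prod_{c=1}^d\exp\Bigl(-\frac{L_c\nu_c}{2d}\Bigr)+e^{-\sqrt m/C_d}.
\]
This bound is also valid when all the $L_c$ vanish.

A given $(g_1,\ldots,g_d)$ is shared by a fraction at most $M^{-d}$ of
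the rows $\rho'$. The sum of $\exp(-L_c\nu_c/(2d))$ over
$g_c\in\mathbb{Z}$ is at most $3+4d/\nu_c$. Averaging over $\rho'$, we
find for large $m$
\[
\E\,p_m(\rho)\leq\prod_{c=1}^d\Bigl(\frac3M+\frac{4d}{M\nu_c}\Bigr)
+2e^{-\sqrt m/C_d}
\leq 2\prod_{c=1}^d\frac{7d}{w_{0c}^d\,Q_m}.
\]
The last step uses $Q_m\leq m^d$ and $w_{0c}\leq1$. By Jensen's
inequality,
\begin{equation}\label{jensen}
\E\bigl[-\log p_m(\rho)\bigr]\geq
d\log Q_m-Kd^2-d\sum_{c=1}^d\log\frac1{w_{0c}}.
\end{equation}

It remains to average over $x$. For every $t>0$ we have
$\Pr(1\leq D\leq t)\leq2rt/M\leq4dt/M$. If $h\geq1$, then
\begin{equation}\label{theta}
\frac1{d\theta}\leq8\max\Bigl\{1,\frac{M}{dD}\Bigr\}.
\end{equation}
Hence the expectation of $\log(1/(d\theta))$, restricted to the event
$h\geq1$, is at most $\log8+4$. Also $\E\log(M/x_c)\leq1$ for each $c$.
So the last term of (\ref{jensen}), restricted to inner $x$, has
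expectation at most $Kd^2$.

If $x$ is not inner, we only use $-\log p_m\geq0$. The event $h=0$ means
$D<4$, which has probability at most $8r/M$. If $h\geq1$ and $m$ is
large, (\ref{theta}) shows that $1\leq D\leq8Mm^{-1/(10d)}$. This has
probability at most $16r\,m^{-1/(10d)}$. These rows therefore reduce the
main term $d\log Q_m$ by at most
\[
8rd\,\frac{\log M}{M}+16rd^2\,m^{-1/(10d)}\log m,
\]
which is at most $Kd^2$ for $m\geq m_0(d)$.
\end{proof}

We can now insert all the rows. Let $H$ denote the Shannon entropy.

\begin{thm}[Entropy of a random sign pattern]\label{entropy}
There is an absolute constant $K$ with the following property. For every
$d$ there is $n_0$ such that, for $n\geq n_0$ and $M\geq1$, the matrix
$W$ with rows $R_1,\ldots,R_n$ satisfies
\[
H(\chi(W))\geq dn\log\min\{M,(n/d)^d\}-Kd^2n .
\]
\end{thm}
\begin{proof}
Let $Y_j$ be the list of the orientations of the subsequences of $r$ rows
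whose last row is $R_j$. Then $\chi(W)=(Y_1,\ldots,Y_n)$, and
$Y_1,\ldots,Y_m$ are functions of $R_1,\ldots,R_m$. The chain rule gives
\[
H(\chi(W))\geq\sum_{m=m_0}^{n-1}H(Y_{m+1}\mid R_1,\ldots,R_m)
=\sum_{m=m_0}^{n-1}\E\bigl[-\log p_m(R_{m+1})\bigr].
\]
We have $\log Q_m\geq\log Q_n-d\log(n/m)$ and
$\sum_{m=1}^n\log(n/m)\leq n$. By Proposition \ref{onestep}, the sum is
at least $d(n-m_0)\log Q_n-Kd^2n$. Finally, $dm_0\log Q_n\leq n$ for
large $n$.
\end{proof}

\begin{rem}
The shape of the tree matters in the estimate of $\Delta$. For a general
linkage tree, the position of the wall between the columns $a$ and $b$
involves only the rows on the path that joins them. If that path has
$k<d$ edges, then $m$ rows produce only $O(m^k)$ positions of this kind.
\end{rem}

\section{The Number of Tropical Order Types}

We begin by comparing the structures attached to a matrix. Its regular
subdivision of $\Delta^{n-1}\times\Delta^d$ is defined whether or not it
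is generic.

\begin{lem}\label{compare}
Let $n\geq r$.
\begin{enumerate}
\item The regular subdivision of a matrix determines the optimal
bijections of every set of $r$ rows. Together with the signs of the
entries, these determine the sign pattern.
\item The matrices with entries in $[M]$ have at most
$(C_d\min\{M,n^d\})^{dn}$ regular subdivisions, and at most that many
sign patterns.
\item A matrix of $n$ random rows fails to be generic with probability at
most $C_dn^r/M$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $I$ be a set of $r$ rows. A bijection $\pi$ on $I$ expresses the
barycenter of the face $\Delta^I\times\Delta^d$ as the average of the
vertices $(i,\pi(i))$. By Birkhoff's theorem, the height of the upper
hull over this barycenter is the tropical determinant divided by $r$. So
$\pi$ is optimal exactly when all of its vertices lie in the smallest
cell that contains the barycenter. This proves item 1.

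The matrices that are not generic lie on at most $A=C_dn^r$ hyperplanes,
one for each pair of bijections of a square submatrix. Each hyperplane
contains a fraction at most $1/M$ of the matrices with entries in $[M]$.
This proves item 3.

Adding a constant to a row changes neither the subdivision nor the sign
pattern. So we may take the differences $x^i_c-x^i_0$ as coordinates in
$\mathbb{R}^{dn}$, and they have at most $(2M)^{dn}$ values. A regular
subdivision is determined by the signs of the heights on the circuits of
the point configuration. For a product of two simplices, the circuits are
the cycles of the complete bipartite graph \cite{DRS}. Hence the
subdivision depends only on the face of our arrangement that contains the
matrix. We may assume $A\geq dn$. The number of faces is then at most
\[
\sum_{i=0}^{dn}2^i\binom Ai\leq\Bigl(\frac{2eA}{dn}\Bigr)^{dn}
\leq(C_dn^d)^{dn}.
\]
There are $2^{rn}$ choices of signs, so item 2 follows from item 1.
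\end{proof}

\begin{thm}[Number of tropical order types]\label{main}
There is an absolute constant $K$ such that, for every $d\geq1$ and every
$n\geq n_0(d)$, each of the numbers $\OT(n,d)$, $\CMF(n,d)$, $\RT(n,d)$
lies between
\[
\Bigl(\frac{n}{Kd}\Bigr)^{d^2n}\qquad\text{and}\qquad
\Bigl(\frac{Kn}{d}\Bigr)^{d^2n}.
\]
\end{thm}
\begin{proof}
The upper bound follows from that of \cite{ACGG} in (\ref{known}),
because $d!\geq(d/e)^d$.

For the lower bound, take $M=n^{d+2}$. Let $G$ be the number of sign
patterns of the generic matrices with entries in $[M]$. By Lemma
\ref{compare}, a random $W$ fails to be generic with probability at most
$C_d/n$, and the logarithm of the total number of sign patterns is at
most $C_dn\log n$. Conditioning on whether $W$ is generic, we get
\[
H(\chi(W))\leq\log2+\log G+C_d\log n .
\]
Theorem \ref{entropy} now yields, for large $n$,
\[
\log G\geq d^2n\log(n/d)-Kd^2n .
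\]

The subdivision of a generic matrix is a triangulation. So item 1 of
Lemma \ref{compare} gives
\[
\RT(n,d)\geq\CMF(n,d)\geq2^{-rn}G .
\]
For order types, subtract $x^i_0$ from row $i$ and multiply its signs by
$\sigma^i_0$. The new matrix is generic, and its sign pattern is a
tropical order type. The old pattern is recovered from the new one and
the $n$ signs $\sigma^i_0$. Hence $\OT(n,d)\geq2^{-n}G$. Both factors are
absorbed by increasing $K$.
\end{proof}

\begin{rem}
A real order type in general position is a sign vector of $\binom n{d+1}$
polynomials of degree $d$ in $dn$ variables. Warren's bound \cite{Wa}
allows at most $(4e\binom n{d+1}/n)^{dn}\leq(Kn/d)^{d^2n}$ of these, for
large $n$. So a fraction at least $K^{-d^2n}$ of the real order types are
tropical.
\end{rem}

\begin{thm}[Bounded entries]\label{bounded}
Let $n\geq n_0(d)$ and $M\geq1$, and put $Q=\min\{M,n^d\}$. The number of
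sign patterns of the matrices with entries in $[M]$ lies between
$(Q/C_d)^{dn}$ and $(C_dQ)^{dn}$. So does the number of regular
subdivisions of $\Delta^{n-1}\times\Delta^d$ induced by heights in $[M]$.
Moreover, for a random matrix,
\[
|H(\chi(W))-dn\log Q|\leq C_dn .
\]
\end{thm}
\begin{proof}
The entropy of $\chi(W)$ is at most the logarithm of the number of sign
patterns, and $Q_n\geq d^{-d}Q$. So the assertions on sign patterns and
on entropy follow from Theorem \ref{entropy} and item 2 of Lemma
\ref{compare}. That item also bounds the number of subdivisions from
above. By item 1, this number is at least $2^{-rn}$ times the number of
sign patterns.
\end{proof}

\begin{rem}
For fixed $d$, entries of order $n^d$ are thus necessary and sufficient
to obtain $n^{d^2n}2^{-O(n)}$ sign patterns. For $M\leq n^d$, the sign
pattern of a random matrix determines the differences $x^i_c-x^i_0$ up to
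a bounded number of bits per row, on average.
\end{rem}

\section{Conclusions}

For fixed dimension, tropical order types are now counted with the same
precision as real ones, namely up to an exponential factor. Theorem
\ref{main} also shows that the base of the exponential factor in the
upper bound (\ref{known}) is correct up to $2^{O(d^2)}$.

We have not determined this base, nor proved that
$(\OT(n,d)/n^{d^2n})^{1/n}$ has a limit. Our results show that the ratio
between the numbers of real and tropical order types is at most
exponential. They do not decide whether it is actually exponential, a
possibility raised in \cite{ACGG}. Finally, Theorem \ref{bounded} allows
ties between bijections. For generic matrices we used entries up to
$n^{d+2}$, and we have not shown that entries of order $n^d$ suffice.

\end{document}
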